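\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Sharp Transition at Finite Noise in a Soluble High-Dimensional Model of Kinetic Roughening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Kardar-Parisi-Zhang equation of Marsili and Bray is solved on the
hypercubic lattice in the limit of infinite dimension, allowing for a
two-sublattice modulation of the height. The transition, which noise rounds in
the infinite-range model, becomes sharp at every noise strength. It occurs where
the exact effective surface tension changes sign. Beyond this point the
infinite-range state is unstable, and an arbitrarily small soft modulation grows
until the tension vanishes. At low noise the second peak of the local height
distribution is then depleted, and the velocity increases by a factor $3/2$.
\end{abstract}

\maketitle

The roughening of growing surfaces in high dimensions has been debated for
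decades (see, e.g., \cite{rev,highd}). Most of the discussion concerns the
Kardar-Parisi-Zhang (KPZ) equation \cite{kpz} and its extensions, such as
\begin{equation}
\partial_t h=\nu\nabla^2h+\lambda(\vec\nabla h)^2
+\kappa(\vec\nabla h)^2\nabla^2h+\eta .
\label{kpz}
\end{equation}
Here $h$ is the height above a $d$-dimensional substrate and $\eta$ is a
Gaussian white noise. The KPZ equation itself has $\kappa=0$.

Marsili and Bray (MB) \cite{MB} solved a lattice version of (\ref{kpz}), with
$\kappa>0$, in which all pairs of sites are coupled. For noise strength
$D\to0^+$ they found a transition at the value $g_c=3/\sqrt2$ of the coupling
$g\propto\lambda/\sqrt{\nu\kappa}$, beyond which the height distribution has
two peaks. For $D>0$ only a crossover remains. They asked whether this picture
holds in large but finite $d$. Newman and Bray \cite{NB} later showed that
conventional discretizations have finite-amplitude instabilities absent from the
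continuum equation. More recent work on $d=\infty$ uses Cayley trees, where
boundary effects dominate \cite{tree}, or returns to the complete graph, where
simulations find an asymptotically flat surface \cite{marcos}.

A complete graph, however, has no soft modes: its Laplacian has a single
non-zero eigenvalue. In this Letter we solve the MB model on the
nearest-neighbor hypercubic lattice for $d\to\infty$, keeping one such mode at
arbitrary amplitude. The MB solution is the special case of zero amplitude.

Our results are:
(i) The effective surface tension is given exactly by
eq.\ (\ref{nueff}). For {\em every} $D>0$ it changes sign at a unique coupling
$g_*(D)$;
(ii) For $g<g_*$ a soft modulation decays and the MB state is reached. For
$g>g_*$ it grows, however small it is initially, until the mean square slope
reaches a selected value $u_*$. The resulting width diverges as the mode
becomes softer;
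(iii) At low noise $g_*\to g_c$, so the whole double-peaked phase is
unstable. In the state which replaces it the second peak has weight $O(D)$. The
low-noise weak-coupling phase has no growing mode, soft or not;
(iv) Over any finite time the solution describes the $d$-dimensional lattice
with an error $O(d^{-1/2})$, uniformly in the system size.

We take the lattice $(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even, and denote by
a bar the average over the $z=2d$ neighbors of a site. Let
$\phi_i=h_i-\bar h_i$ and $\sigma_i=\overline{h^2}_i-\bar h_i^{\,2}$, so that
$\phi_i^2+\sigma_i$ is the mean square height difference along the bonds at
$i$. With the discretization and units of MB, eq.\ (\ref{kpz}) reads
\begin{equation}
\partial_th_i=b(\phi_i,\sigma_i)+\zeta_i,\qquad
b(\phi,\sigma)=-\phi+(g-\phi)(\phi^2+\sigma),
\label{model}
\end{equation}
where $g>0$ and $\langle\zeta_i(t)\zeta_j(t')\rangle=2D\delta_{ij}\delta(t-t')$.

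Divide the sites into two sublattices, $\pm$, according to the sign of
$(-1)^{i_1+\dots+i_\ell}$, with $\ell=\lfloor pd\rfloor$. For large $d$ a
fraction $p$ of the neighbors of any site lie on the other sublattice. The sign
pattern is an eigenfunction of the Laplacian with eigenvalue $-2p$, so $p$ plays
the role of a squared wave number. We start from the nearly flat substrate
$h_i=\pm\varepsilon/2$.

Let $H_\pm$ and $S_\pm$ be the mean and variance of the height on each
sublattice, and put
\begin{equation}
\Delta=H_+-H_-,\quad X=p\Delta,\quad u=p(1-p)\Delta^2,\quad
M=\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix}.
\end{equation}
For small $p$, $u$ is the contribution of the modulation to the mean square
slope. When $d\to\infty$ neighbor averages become expectation values, and
(\ref{model}) reduces to
\begin{equation}
\partial_th_\pm=b(h_\pm-H_\pm\pm X,\sigma_\pm)+\zeta_\pm,\qquad
\sigma_\pm=u+(MS)_\pm .
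\label{limit}
\end{equation}
We prove this reduction at the end of the Letter. For $\varepsilon=0$ or $p=0$,
eq.\ (\ref{limit}) is the MB equation.

Let us first find the stationary profiles at fixed $\Delta$, for $p<1/2$. A
sublattice moving with velocity $v$ has the distribution
$P^*\propto e^{-V/D}$, where
\begin{equation}
V(\phi)=-\mu\phi+(1+\sigma)\frac{\phi^2}{2}-g\frac{\phi^3}{3}+\frac{\phi^4}{4},
\qquad v=g\sigma-\mu ,
\label{V}
\end{equation}
and $\mu$ is fixed by $\langle\phi\rangle=\pm X$. At fixed mean the variance
$S(\sigma)$ decreases with $\sigma$: its derivative is $-c/2D$, where $c>0$ is
the variance of $\phi^2$ left after linear regression on $\phi$. The
self-consistency condition $M^{-1}\sigma-S(\sigma)=(u,u)$ therefore locates the
minimum of a strongly convex function of $(\sigma_+,\sigma_-)$. It has a unique
solution $P^*_\pm$, analytic in $u$, $X$ and $p$ regarded as independent
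variables. The velocity difference is odd in $X$, so for bounded $u$
\begin{equation}
v_+^*-v_-^*=-2p\Delta\,[\nu_{\rm eff}(u)+O(p)],\qquad
\nu_{\rm eff}(u)=-\partial_Xv^*_+\big|_{X=p=0}.
\label{Phi}
\end{equation}
Since $\mp X$ is the Laplacian of the mean height, $\nu_{\rm eff}$ is the
effective surface tension.

Denote by $P_u$ the profile at $X=p=0$, so that $P_0$ is the MB state. Let $s$,
$m_3$, $m_4$ be its moments of order 2, 3, 4, and let $k=1+u+s$ and
$J=m_4-s^2$. Then $c=J-m_3^2/s$. The identities $\langle V'\rangle=0$ and
$\langle\phi V'\rangle=D$ give
\begin{equation}
\mu=m_3-gs,\qquad v=gu+2gs-m_3,\qquad m_4=D+gm_3-ks .
\label{virial}
\end{equation}
At $p=0$ we have $\sigma=u+S$, so a small change of $X$ obeys
\[
D\,dX=s\,d\mu-\tfrac12m_3\,d\sigma,\qquad
D\,d\sigma=m_3\,d\mu-\tfrac12J\,d\sigma .
\]
Inserting the solution in $dv=g\,d\sigma-d\mu$ and using (\ref{virial}), we find
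\begin{equation}
\nu_{\rm eff}(u)=\frac{D\,(3D-Z)}{s\,(2D+c)},\qquad
Z=(1+u)s+2s^2+gm_3 .
\label{nueff}
\end{equation}

The phase diagram follows from two inequalities, valid for all $g,D>0$ and
$u\ge0$:
\begin{equation}
\partial_gZ>0,\qquad\hbox{and}\qquad \partial_uZ<0\ \hbox{ wherever } Z=3D .
\label{mono}
\end{equation}
To prove them we measure heights in units of $D^{1/4}$. This sets $D=1$ and
rescales $g$ and $1+u$, of which only the positivity will be used. Write
$n=(1+u)s$, $q=s^2$ and $x=gm_3$, so that $Z=n+2q+x$.

We use the orthogonal-polynomial method familiar from matrix models \cite{op}.
Let $\pi_j=\phi^j-A_j\phi^{j-1}+\dots$ be the monic orthogonal polynomials of
$P_u$. Then $A_1=0$, $A_2=m_3/s$ and $\langle\pi_2^2\rangle=c$. Put
$N=\langle\pi_3^2\rangle$. By Heine's formula, $A_j$ is the mean of
$\phi_1+\dots+\phi_j$ for the weight
$\prod_{l<m}(\phi_l-\phi_m)^2\prod_lP_u(\phi_l)$. Now $V$ is an even function of
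$\phi-g/3$ plus a linear term with coefficient $V'(g/3)$. Hence $jg/3-A_j$ is an
odd, strictly increasing function of this coefficient. The case $j=1$ fixes the
sign, and so
\begin{equation}
V'(g/3)>0,\qquad A_j<jg/3\quad\hbox{for all } j\ge1 .
\label{heine}
\end{equation}

Define $\rho=1-A_3/g$, which is positive by (\ref{heine}). Integration by parts
gives $\langle fV'\rangle=\langle f'\rangle$ for any polynomial $f$. The choices
$f=1,\phi$ show that $V'=\pi_3-\rho g\pi_2+\phi/s$. The choices $f=\pi_2$, $V'$
and $\phi\pi_3$ then give, in turn,
\begin{equation}
m_3=\rho gcs,\quad sN=n+4q-1-\rho x,\quad
(g-A_4)N=gs\,[2(1-\rho)-3\rho c].
\end{equation}
In particular $m_3>0$, and $J=c(1+\rho x)=1+x-n-2q$. Since $g-A_4>-g/3$, the
last two relations imply
\begin{equation}
n+4q-1-\rho x>q\,[9\rho c+6(\rho-1)] .
\label{I1}
\end{equation}
Moreover $\langle\pi_2(\phi V'-1)\rangle=2s$ and
$\langle(\phi V'-1)^2\rangle=1+\langle\phi^2V''\rangle$, so the Schwarz
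inequality yields
\begin{equation}
4q\le c\,(4+x-2n-2q)=c\,(2+2J+2q-x).
\label{I2}
\end{equation}
If $\rho\ge1$, (\ref{I1}) gives $J+9qc<2q$, whence $J<2q$ and $c(1+9q)<2q$. But
then (\ref{I2}) gives $2q<c(1+3q)$, a contradiction. Thus $\rho<1$, that is,
$A_3>0$.

Because $\phi^3=\pi_3+A_3\pi_2+\hbox{linear terms}$, variations at fixed zero
mean satisfy
\begin{equation}
ds=-\tfrac12c\,dk+\tfrac13A_3c\,dg,\qquad
dm_3=A_3\,ds+\tfrac13N\,dg .
\label{resp}
\end{equation}
At fixed $u$ we have $dk=ds$. Both $s$ and $m_3$ then increase with $g$, which
proves the first part of (\ref{mono}). At fixed $g$, $u$ increases with $k$, and
\begin{equation}
-2s\,\frac{dZ}{dk}=(n+3q)c-2q+x\,(\rho^{-1}-1).
\label{dZ}
\end{equation}
Let $Z=3$. For $x\le8/5$, (\ref{I2}) reads $c\ge4q/(1+2x-n)$, and
$1+2x-n\le2(n+3q)$. Hence (\ref{dZ}) is positive. For $x>8/5$ we have $q<0.7$
and $c=2(x-1)/(1+\rho x)>6/13>4/9$. Then (\ref{I1}) gives
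\[
\frac1\rho>\frac{x+10q}{2-x+8q}>\frac{1.6+10q}{0.4+8q}>1.4 .
\]
The last term of (\ref{dZ}) thus exceeds $0.64$, while the others add up to
more than $-2q/3>-0.47$. This completes the proof of (\ref{mono}).

We now restore $D$. The Brascamp-Lieb inequality \cite{BL} gives
$s\le D/(k-g^2/3)$ when $k>g^2/3$. Together with $m_3<2gs/3$, it shows that
$Z<3D$ whenever $1+u\ge5g^2/6$. On the other hand,
$V'(g/3)=\frac g3(k+3s-\frac29g^2)-m_3$ is positive, so
\begin{equation}
2g^2/9<1+u+4s ,
\label{field}
\end{equation}
and $Z\to\infty$ as $g\to\infty$. By (\ref{mono}), $\nu_{\rm eff}(0)$ therefore
changes sign at exactly one coupling $g_*(D)$, which is determined and bounded
by
\begin{equation}
s+2s^2+g_*m_3=3D,\qquad \tfrac65<g_*^2<\tfrac92\sqrt{1+24D}.
\label{gstar}
\end{equation}
For $g<g_*$, $\nu_{\rm eff}(u)$ is positive for all $u\ge0$, and we set $u_*=0$.
For $g>g_*$ it has a single, simple zero $u_*>0$ and is negative below it. By
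the implicit function theorem $u_*\propto g-g_*$ near threshold. The point
$g=3$, $D=1/16$ simulated by MB lies above $g_*$, according to (\ref{gstar}).

Let us turn to the dynamics. Fix $D>0$, $g\ne g_*$ and $\varepsilon>0$, and let
$w^2=(S_++S_-)/2+\Delta^2/4$ be the squared width. Our central result is that,
for all sufficiently small $p>0$, the solution of (\ref{limit}) behaves at late
times as
\begin{equation}
\begin{array}{lll}
\Delta\to0,& w^2\to s|_{u=0} & \quad(g<g_*),\\[4pt]
u=u_*+O(\sqrt p),\quad&
w^2=\dfrac{u_*}{4p}\,[1+O(\sqrt p)]&\quad(g>g_*).
\end{array}
\label{main}
\end{equation}
The distributions $P_\pm$ of $y=h_\pm-H_\pm$ tend to $P_0$ in the first case. In
the second they end within $O(\sqrt p)$ of $P_{u_*}$, in total variation and in
their first three moments.

The proof rests on the fact that at fixed $\Delta$ the profiles descend a convex
free energy, as happens for a single Fokker-Planck equation with constrained
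mean \cite{ENS}. With $U(\phi)=(1+u)\phi^2/2-g\phi^3/3+\phi^4/4$, define
\begin{equation}
F=\sum_\pm\int dy\,P_\pm\,[D\ln P_\pm+U(y\pm X)]+\tfrac14S\cdot MS .
\end{equation}
Let ${\cal K}$ denote relative entropy, and regard $P_\pm^*$ as functions of $y$
at the current $\Delta$. Then
\begin{equation}
r^2\equiv F[P]-F[P^*]=D\sum_\pm{\cal K}(P_\pm|P^*_\pm)
+\tfrac14(S-S^*)\cdot M(S-S^*).
\end{equation}
The variable $y$ moves in the potential $V_\pm=U(y\pm X)+(MS)_\pm y^2/2$, plus a
linear term which keeps its mean at zero. With
$\hat P_\pm\propto e^{-V_\pm/D}$, the Fokker-Planck equation gives
\begin{equation}
\frac{dr^2}{dt}=-D^2\sum_\pm\int dy\,P_\pm
\Big(\partial_y\ln\frac{P_\pm}{\hat P_\pm}\Big)^2
+\dot\Delta\sum_\pm\int dy\,(P_\pm-P_\pm^*)\,\partial_\Delta U(y\pm X).
\label{dF}
\end{equation}

The first term is treated by the convexity argument of ref.\ \cite{prox}. We
have $V_\pm''\ge3(y\pm X-g/3)^2+1-g^2/3$, so $\hat P_\pm$ obeys a logarithmic
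Sobolev inequality with a constant depending only on $g$ and $D$ \cite{LSI}. The
first term is therefore at most $-2aD\sum{\cal K}(P_\pm|\hat P_\pm)$ for some
$a(g,D)>0$. Since $M$ is positive,
\[
D\sum_\pm{\cal K}(P_\pm|\hat P_\pm)\ge
D\sum_\pm[{\cal K}(P_\pm|\hat P_\pm)-{\cal K}(P^*_\pm|\hat P_\pm)]\ge r^2 ,
\]
and so it is at most $-2ar^2$. In the second term, $\partial_\Delta U$ is a
cubic polynomial in $y$ with coefficients $O(p+p|\Delta|)$.

Suppose for the moment that $r\le1$ and $u\le u_*+1$, and let $C$ denote
constants independent of $p$. For $j\le3$ and $|\tau|\le1$ the Gibbs variational
inequality gives
$\tau(\langle y^j\rangle-\langle y^j\rangle^*)\le{\cal K}(P_\pm|P^*_\pm)+C\tau^2$,
because $P_\pm^*$ has quartic tails. Taking $\tau=\pm r$ shows that these
moments, and hence the velocities, differ from their stationary values by at most
$Cr$. Eq.\ (\ref{dF}) then gives $\dot r\le-ar+C\sqrt p\,|\dot\Delta|$. With
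$f(\Delta)=-2p\Delta\,\nu_{\rm eff}(u)$ and eq.\ (\ref{Phi}) we obtain, for small
$p$,
\begin{equation}
|\dot\Delta-f(\Delta)|\le Cr+Cp^2|\Delta|,\qquad
\dot r\le-\tfrac12ar+Cp^{3/2}|\Delta| .
\label{pair}
\end{equation}
Put $\Delta_>=\Delta+Kr$ and $\Delta_<=\Delta-Kr$, with $K=4C/a$. Since
$f'=O(p)$, replacing $\Delta$ by either of these in (\ref{pair}) costs $O(pr)$.
The term $Kar/2$ absorbs both this cost and $Cr$, leaving
\begin{equation}
\dot\Delta_>\le f(\Delta_>)+C'p^{3/2}|\Delta_>|,\qquad
\dot\Delta_<\ge f(\Delta_<)-C'p^{3/2}|\Delta_<| .
\end{equation}

It remains to treat the initial transient. On a fixed interval $[0,T]$ the
moments of the solution are bounded and continuous in $p$ \cite{wellposed}. At
$p=0$ the sublattices decouple and $\Delta\equiv\varepsilon$. By Girsanov's
formula $r(1)$ is bounded, and (\ref{dF}) gives
$r^2(T)\le Ce^{-2aT}+C_T\,p$. Choosing first $T$ large and then $p$ small, we
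have $r(T)\le1/2$ and
$\varepsilon/2\le\Delta_<(T)\le\Delta_>(T)\le2\varepsilon$. From then on $\Delta$
lies between the solutions of
\begin{equation}
\dot\Delta=-2p\,\Delta\,\big[\nu_{\rm eff}\big(p(1-p)\Delta^2\big)
\pm C'\sqrt p\,\big]
\label{amp}
\end{equation}
which start from $\varepsilon/2$ (upper sign) and $2\varepsilon$ (lower sign).
Consequently $u\le u_*+O(\sqrt p)$ and $r\le1/2+O(p)$, so the assumed bounds are
never violated. For $g<g_*$ both solutions decay exponentially, and so does $r$.
For $g>g_*$ both converge to $u=u_*+O(\sqrt p)$, and eventually $r=O(p)$. This
proves (\ref{main}).

The quantity $4pw^2$, for $t\to\infty$ and then $p\to0$, is thus an order
parameter. It vanishes identically below $g_*$ and rises linearly above, at any
noise strength. The velocity is also singular. Eqs.\ (\ref{virial}) and
(\ref{resp}) give $dv/dk=g-A_2/2>0$, so the modulated surface outruns the MB
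state and, in the same limit, $v(g)$ has a kink at $g_*$.

The solution becomes explicit if we next let $D\to0^+$. For $g<g_c$ the MB state
has $s\simeq D$, and (\ref{nueff}) gives $\nu_{\rm eff}(0)\to1$. For $g>g_c$ it
has two equally deep wells placed symmetrically about $g/3$, with
$s=g^2/9-1/2$ \cite{MB}. Then $m_3\to2gs/3$, the Gaussian fluctuations in the
wells give $c\simeq2D$, and
\begin{equation}
\nu_{\rm eff}(0)\to-2g^2/9 .
\end{equation}
The sign has a simple origin. A sublattice which stands above its neighbors has
more sites in the upper well. This raises its variance, and the KPZ
nonlinearity makes it grow faster still.

To find the selected state, note that $Z=3D$ forces $s$, $m_3$ and $\mu$ to be
$O(D)$. Thus $V\to\phi^2(k/2-g\phi/3+\phi^2/4)$, with $k\ge2g^2/9$ by
(\ref{field}). If this inequality were strict, the origin would be the only
global minimum and Laplace's method would give $Z\simeq D$. Hence
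$k\to2g^2/9$, and there is a second well at $\phi^+=2g/3$. If its weight is
$\alpha$, then $s\simeq D/k+\alpha(\phi^+)^2$ and
$m_3\simeq\alpha(\phi^+)^3$, so that $Z\simeq D+8k^2\alpha$. We conclude that
\begin{equation}
u_*\to\frac{2g^2}{9}-1,\qquad \alpha\simeq\frac{81D}{16g^4},\qquad
s\simeq\frac{27D}{4g^2},\qquad v\to g\Big(\frac{2g^2}{9}-1\Big).
\label{low}
\end{equation}
The bumps, which cover a finite fraction of the MB surface, have almost
disappeared. The velocity is $3/2$ times the MB value
$\frac43g(g^2/9-1/2)$. The same argument at $u=0$ gives $g_*\to g_c$ and
$s\simeq3D/2$ at threshold. Inserting this value in the crossover scaling
function of ref.\ \cite{MB} places the transition inside the rounded region, at
$g_*\simeq g_c\{1-\frac D2[\ln(4/D)-5]\}$.

We now consider modes which are not soft. Let $\gamma=1-2p\in[-1,1)$, and
linearize (\ref{limit}) about $P_0$. Perturbations which are equal on the two
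sublattices decay by (\ref{dF}). For opposite ones, write the change in the
distribution of $\phi$ as $\mp(P_0\chi)'e^{\omega t}$. On the $+$ sublattice the
neighbor mean then changes by $\gamma\langle\chi\rangle/(1-\gamma)$ and $\sigma$
by $2\gamma\langle\phi\chi\rangle$. The Fokker-Planck equation becomes
\[
(\omega+{\cal L}_\gamma)\chi=2\gamma g\langle\phi\chi\rangle
-\frac{\gamma\omega}{1-\gamma}\langle\chi\rangle,\qquad
{\cal L}_\gamma\chi=-D\chi''+V'\chi'+V''\chi+2\gamma\phi\langle\phi\chi\rangle .
\]
The operator ${\cal L}_\gamma$ is self-adjoint for the weight $P_0$, and
$D\langle f_1'{\cal L}_0^{-1}f_2'\rangle$ is the covariance of $f_1$ and $f_2$
\cite{HS}. Hence ${\cal L}_\gamma>0$ for $\gamma\ge0$, and
${\cal L}_\gamma\ge(1-J/2D){\cal L}_0$ in all cases. With
$G_j(\omega)=\langle\phi^j(\omega+{\cal L}_\gamma)^{-1}1\rangle$ the dispersion
relation is
\begin{equation}
1+\frac{\gamma\omega}{1-\gamma}G_0(\omega)=2\gamma g\,G_1(\omega),\qquad
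G_1(0)=\frac{m_3}{2D+\gamma J}.
\label{disp}
\end{equation}
For $\gamma>0$ the right side exceeds the left at $\omega=0$ exactly when
$\gamma(Z-D)>2D$, while the order is reversed at $\omega=\infty$. For $g>g_*$
there is therefore a growing mode throughout the band
\begin{equation}
0<p<\frac{Z-3D}{2(Z-D)} .
\end{equation}
For $g>g_c$ and low noise this band extends to $p=1/2-O(D)$.

Conversely, if $D$ is small enough and $g<g_*(D)$, (\ref{disp}) has no root with
${\rm Re}\,\omega\ge0$ for any $\gamma$. It suffices to consider sequences with
$D\to0$ and $g\to g_0\le g_c$. Along these $s<3D$. The Laplace estimates above
give $J=o(D)$ if $g_0<g_c$, and $J\le D+o(D)$ if $g_0=g_c$, so
${\cal L}_\gamma>0$. It follows that $0\le{\rm Re}\,\omega G_0\le1$. The real
part of the left side of (\ref{disp}) is thus at least $1$ for $\gamma\ge0$, and
at least $1/2$ for $\gamma<0$. If $g_0<g_c$, the Schwarz inequality gives
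$|G_1|=O(\sqrt{sJ}/D)\to0$, and there is no root.

If $g_0=g_c$, expand $G_1=\sum_jt_j\lambda_j/(\omega+\lambda_j)$ over the
eigenvalues $\lambda_1\le\lambda_2\le\dots$ of ${\cal L}_\gamma$. For
$\omega=i\Omega$ the weights $\lambda_j^2/(\lambda_j^2+\Omega^2)$ increase with
$j$. Summation by parts then shows that ${\rm Re}\,G_1$ is a convex combination
of $G_1(0)$ and the tails $\sum_{j\ge l}t_j$ with $l\ge2$. Each tail is at most
$\sqrt s/\lambda_2$ in modulus. To bound $\lambda_2$, let $\phi^o$ be the top of
the barrier, where $V''(\phi^o)\to-1/2$. The operator ${\cal L}_0$ is equivalent
to ${\cal H}=-D\partial_\phi^2+V'^2/4D+V''/2$, and on either side of $\phi^o$ the
positive function $\psi=|\phi-\phi^o|e^{V/4D}$ obeys
\[
{\cal H}\psi/\psi=3V'^2/16D+[(\phi-\phi^o)^2-V''(\phi^o)]/4 .
\]
So ${\cal H}\ge|V''(\phi^o)|/4$ on functions vanishing at $\phi^o$, and the
min-max principle gives $\lambda_2\ge|V''(\phi^o)|/4-2s\to1/8$. The tails
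therefore vanish. By the maximum principle
$2\gamma g\,{\rm Re}\,G_1\le\max\{2\gamma gG_1(0),o(1)\}$ in the right
half-plane. Since $2\gamma gG_1(0)$ is less than $1$ for $\gamma\ge0$ and
negative for $\gamma<0$, there is again no root.

Finally we derive (\ref{limit}) from (\ref{model}). The method is the usual
coupling to independent copies \cite{chaos}, with extra estimates to handle the
cubic interaction on a lattice of unbounded size. Let $\tilde h_i$ solve
(\ref{limit}) with the noise and initial value of $h_i$. We claim that, for
$t\le T$,
\begin{equation}
\langle|h_i(t)-\tilde h_i(t)|\rangle\le C/\sqrt d ,
\label{finite}
\end{equation}
where constants now depend on $g,D,p,\varepsilon,T$ but not on $d$ or $L$.

We first need a crude moment bound. Let $B_i=\int_0^t\zeta_i$, let $|i|$ be the
lattice distance from the origin, and let $\Lambda_i=1+T+2\max|B_j(t)|$, the
maximum running over $t\le T$ and over $i$ and its neighbors. At a site which
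maximizes $h_i-B_i-t|i|$, all neighbors have $h_j-h_i\le\Lambda_i$. If
$\phi_i\ge g$ there, then $b\le0$. Otherwise the non-negative numbers
$\Lambda_i-(h_j-h_i)$ have mean below $\Lambda_i+g$, so
$\sigma_i\le z(\Lambda_i+g)^2$ and $b\le2z(\Lambda_i+g)^3$. The maximum
therefore grows no faster than
\[
Y=\max_i\,[2z(\Lambda_i+g)^3-|i|].
\]
The same argument applies to $-h$. At most $(2l+1)^d$ sites have $|i|=l$, and
each makes $Y>Y_0$ with probability at most
$Cz\exp\{-[(Y_0+l)/z]^{2/3}/C\}$. For $Y_0$ above a constant times $d^3$, half
of this exponent outweighs all the prefactors. Hence there is no blow-up, and
$\langle h_i^4\rangle\le Cd^{12}$.

Now put $e=h-\tilde h$, and label the local quantities of $e$ and $\tilde h$ by
a superscript and a tilde. Let $Q_i=(\phi_i^e)^2+\sigma_i^e$. We have
$\dot e_i=b_i-\tilde b_i+\theta_i$, where $\theta_i$ is the error made in
replacing neighbor averages of the independent $\tilde h_j$ by expectations.
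Thus $\langle\theta_i^2\rangle\le C/d$. Summation by parts gives
$\partial_t\sum Q_i=4\sum\phi_i^e\dot e_i$. At each site
\begin{equation}
b-\tilde b=\phi^e\,[-1+g(\phi+\tilde\phi)-\phi^2-\phi\tilde\phi-\tilde\phi^2-\sigma]
+(g-\tilde\phi)(\sigma-\tilde\sigma),
\label{diff}
\end{equation}
and $|\sigma-\tilde\sigma|\le\sqrt{\sigma^e}(\sqrt\sigma+\sqrt{\tilde\sigma})$.
Completing squares,
\begin{equation}
\phi^e(b-\tilde b)\le C(\phi^e)^2+W\sigma^e-\tfrac14(\phi^e)^2(\phi^2+\sigma),
\qquad W=(g-\tilde\phi)^2+\tilde\sigma .
\label{square}
\end{equation}

The factor $W$ is unbounded, but the lattice geometry lets us average it. For
unit vectors ${\bf a},{\bf a}'$, the sites $i+{\bf a}$ and $i+{\bf a}'$ are both
neighbors of $i+{\bf a}+{\bf a}'$. Since $2\sigma_i^e$ is the mean of
$(e_{i+{\bf a}}-e_{i+{\bf a}'})^2$, this gives $\sigma^e_i\le2\bar Q_i$, and so
$\sum W_i\sigma_i^e\le2\sum\bar W_iQ_i$. Now
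$\bar W_i\le C(1+\sum_j\beta_j\tilde h_j^2)$, with weights $\beta_j\le1/z$ of
unit sum. As $\langle\exp\tilde h_j^2\rangle\le C$ \cite{wellposed},
independence and Jensen's inequality give
$\langle\exp(z\sum\beta_j\tilde h_j^2)\rangle\le C^z$. Thus $\bar W_i$ exceeds a
suitable constant with probability at most $e^{-z}$. By H\"older's inequality
and the crude bound, this event contributes at most $Cd^6e^{-z/4}$ to
$\langle\bar W_iQ_i\rangle$.

The site average $E$ of $\langle Q_i\rangle$ therefore obeys
$\dot E\le CE+C/d$, whence $E\le C/d$. The averages of $W\sigma^e$ and, by
(\ref{square}), of $\int_0^T(\phi^e)^2(\phi^2+\sigma)\,dt$ are then also
$O(1/d)$. The Schwarz inequality applied to (\ref{diff}) now bounds the average
of $\int_0^T|\dot e_i|\,dt$ by $C/\sqrt d$. All sites of a sublattice are
equivalent, so (\ref{finite}) follows.

In conclusion, the infinite-range model and the hypercubic lattice of large
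dimension behave differently at strong coupling. Take any $D>0$, any $g>g_*(D)$
and any $\varepsilon>0$. By (\ref{main}) and (\ref{finite}), for all
sufficiently large $d$ and all $L$, there is a substrate flat to within
$\varepsilon$ whose root mean square width grows beyond any prescribed value. In
this sense the question of MB has a negative answer: the double-peaked state is
not stable in large finite dimensions.

The mechanism differs from those known for related equations. The instabilities
of ref.\ \cite{NB}, and the mounds seen in simulations of one-dimensional
conserved growth \cite{CD}, require a seed of finite height. Here the noiseless
flat surface is linearly stable, yet the noisy stationary state is linearly
unstable. The saturation at $u_*$ resembles slope selection in epitaxial growth
\cite{slope}, with the zero of a surface current replaced by that of
$\nu_{\rm eff}$.

Some questions remain open. We have taken $d\to\infty$ before $t\to\infty$ and
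followed one modulation at a time. We have not determined the stationary state
at fixed $d$, where many unstable modes compete. The sign change of
$\nu_{\rm eff}$ and the dichotomy (\ref{main}) hold for all $D$, but only at low
noise have we excluded an earlier instability at finite $p$. Lastly, the results
concern the lattice equation (\ref{model}). In view of ref.\ \cite{NB}, they
should not be carried over to the continuum KPZ equation without further
argument.

\begin{thebibliography}{99}
\bibitem{wellposed} For given bounded neighbor means and variances, the drift in
(\ref{limit}) is a cubic with leading term $-h^3$, so It\^o's formula bounds
$\langle\exp h^2\rangle$. Since $\partial_\phi b\le g^2/3$, comparing solutions
with the same noise shows that the self-consistency map is a contraction on
short intervals, continuous in $p$. The solution is global because
$\Gamma=S_++S_-+p\Delta^2$ obeys
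$\dot\Gamma=2\sum_\pm\langle\phi b\rangle+4D\le
2g^2\Gamma+4D-\sum_\pm\langle\phi^4\rangle$. This bounds $\sigma_\pm$, $X$ and
$\int|\dot H_\pm|dt$ on finite intervals, uniformly in $p$.
\end{thebibliography}

\end{document}
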